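\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sign}

\title[Arc equivalence]{Arc equivalence of two and three variable real analytic function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real analytic function germs are arc equivalent if they are related by a homeomorphism which, together with its inverse, preserves real analytic arcs. The homeomorphism need not be subanalytic. We show that in two variables this relation coincides with blow-analytic equivalence, so that the classification of Koike and Parusi\'nski holds for all such homeomorphisms. We then extend the classification to three variables: we give complete combinatorial invariants of arc equivalence for all germs, with isolated singularities or not.

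In four or more variables we show that a two-sided version of the Fukui invariant classifies isolated singularities with a given link. Arc equivalence is strictly coarser than blow-analytic equivalence in every dimension at least three.
\end{abstract}

\maketitle

Koike and Parusi\'nski \cite{KP} classified real analytic function germs of two variables up to the blow-analytic equivalence of Kuo \cite{Kuo}. The minimal resolution is a complete invariant, and so is the real tree model. As far as we know, no classification of all three variable germs is available for this relation or for any of its variants. The existing results concern special families, such as Brieskorn polynomials \cite{Fichou,Campesato}.

Blow-analytic homeomorphisms preserve real analytic arcs, and in this paper we retain only that property. A homeomorphism $h$ between open subsets of $\R^n$ is an \emph{arc isomorphism} if $h$ and $h\inv$ are arc-analytic in the sense of Kurdyka \cite{Kurdyka}: a path $\gamma$ is real analytic if and only if $h\circ\gamma$ is. Two germs $f,g:(\R^n,0)\to(\R,0)$ are \emph{arc equivalent} if $f=g\circ h$ for a germ of arc isomorphism $h$ fixing $0$. All function germs below are real analytic and not identically zero.

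Our first result removes the modifications, and all tameness assumptions, from the theorem of \cite{KP}.

\begin{thm}\label{two}
For $f,g:(\R^2,0)\to(\R,0)$ the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ are blow-analytically equivalent.
\item $f$ and $g$ are arc equivalent.
\item There is a bijection $\varphi$ of the set of demi-branches at $0$ that preserves or reverses their cyclic order and commutes with $\gamma(t)\mapsto\gamma(-t)$, such that $g$ has on $\varphi(\gamma)$ the same order and sign as $f$ has on $\gamma$.
\item The minimal resolution spaces of $f$ and $g$ are weakly isomorphic.
\item $f$ and $g$ have isomorphic real tree models.
\end{enumerate}
\end{thm}

The equivalence of (1), (4) and (5) is the main theorem of \cite{KP}. Conditions (2) and (3) are new. Our main result is that, in the form (2), the classification extends to three variables. The invariants in the statement are defined in subsection \ref{invariants}.

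\begin{thm}\label{three}
Let $f,g:(\R^3,0)\to(\R,0)$ be arbitrary germs and let $S$ be a small sphere centred at $0$. Then $f$ and $g$ are arc equivalent if and only if there is a homeomorphism $\lambda$ of $S$ such that:
\begin{enumerate}
\item[(a)] $\lambda$ lifts to a weak isomorphism of the minimal resolutions of $f|_S$ and $g|_S$, and sends paired vertices to paired vertices;
\item[(b)] the surface models of $f$ and $g$ become homeomorphic after finitely many point blowings-up, by a homeomorphism that acts on oriented edges as $\lambda$ does;
\item[(c)] $\lambda$ carries the Fukui diagram $\cA(f)$ onto $\cA(g)$.
\end{enumerate}
\end{thm}

For isolated singularities in more variables, the surface model is replaced by a much simpler invariant.

\begin{thm}\label{four}
Let $n\ge4$ and let $f,g:(\R^n,0)\to(\R,0)$ have no critical points outside $0$. Let $\lambda$ be a diffeomorphism of a small sphere $S$ such that $\sgn f=\sgn g\circ\lambda$. Then the following are equivalent:
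\begin{enumerate}
\item There is an arc equivalence between $f$ and $g$ that acts as $\lambda$ on the connected components of $\{f\ne0\}$ and of $f\inv(0)\setminus\{0\}$.
\item $\lambda$ carries $\cA(f)$ onto $\cA(g)$ and $\cA_0(f)$ onto $\cA_0(g)$.
\end{enumerate}
\end{thm}

\subsection{The invariants.}\label{invariants}
The \emph{Fukui invariant} $A(f)$ is the set of orders of $f$ along analytic arcs at $0$, see \cite{Fukui}. We omit the order $\infty$. The \emph{Fukui diagram} $\cA(f)$ records in addition where the two halves of the arc lie. It is the set of triples $(k,C_+,C_-)$, where $C_\pm$ are connected components of the germ $\{f\ne0\}$, such that some analytic arc $\gamma$ at $0$ satisfies
\[
\ord f\circ\gamma=k,\qquad \gamma(\pm t)\in C_\pm\quad\text{for small }t>0 .
\]
This is a two-sided form of the refined Fukui invariant of \cite{KP}. Put $Z=f\inv(0)$. Similarly, $\cA_0(f)$ is the set of pairs $(C_+,C_-)$ of components of $Z\setminus\{0\}$ containing the two halves of an analytic arc. We identify components with their traces on $S$.

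Let $\Gamma$ consist of $0$ and of the points of $Z$ at which $f$ is not a unit times a power of a coordinate. Suppose that $n=3$. Then $\Gamma$ is an analytic set of dimension at most one and $Z\cap S$ is a graph. Its \emph{vertices} are the points of $\Gamma\cap S$, and two of them are \emph{paired} if they lie on the same branch of $\Gamma$. Its \emph{edges}, which may be circles, are the traces of the components of $Z\setminus\Gamma$.

The \emph{minimal resolution} of $f|_S$ is obtained by blowing up the vertices and then, successively, the points where the total transform is not normal crossings. As in \cite{KP}, a \emph{weak isomorphism} of resolutions is a homeomorphism that preserves the exceptional set, the zero set, the multiplicities of the components of the zero set, and the sign of the function.

The \emph{surface model} of $f$ is the triple $(\Sigma,E,B)$. Here $\Sigma$ is the non-singular strict transform of $Z$ in a resolution of $|x|^2f$ that is an isomorphism outside $\Gamma$. The curve $E\subset\Sigma$ is the preimage of $0$, and $B$ is the union of the other curves over $\Gamma$. We regard $\Sigma$ as a germ along $E$. The components of $\Sigma\setminus(E\cup B)$ correspond to the edges. Thus (a) and (b) compare finite graphs drawn on surfaces.

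\subsection{Examples.}

\begin{cor}\label{examples}
Let $n\ge3$.
\begin{enumerate}
\item Two germs of $n$ variables that are positive outside $0$ are arc equivalent if and only if their Fukui invariants are equal.
\item There are arc equivalent polynomial germs of $n$ variables that are not related by any subanalytic arc isomorphism. In particular they are not blow-analytically equivalent.
\end{enumerate}
\end{cor}

For instance, the germs $x^2+y^{2a}+z^{2b}$ are all arc equivalent, whereas the plane germs $x^2+y^{2a}$ are pairwise inequivalent. By (2), the implication (2)$\Rightarrow$(1) of Theorem \ref{two} holds in no higher dimension.

\subsection{Methods and earlier work.}
Demi-branches on a surface are ordered, and this makes arc isomorphisms of surfaces rigid (sections \ref{plane} and \ref{surfaces}). The moves on resolution graphs in section \ref{surfaces} are those of Kobayashi and Kuo \cite{KK}; see also \cite{Valle}. In dimension three or more there is no such order. We lift all arcs to a non-compact manifold with infinitely many disjoint exceptional divisors, and we rearrange these divisors (sections \ref{models} and \ref{matching}). These manifolds imitate weak N\'eron models \cite{BLR}, taken over all ramified extensions at once.

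Non-subanalytic arc-analytic functions were constructed in \cite{BMP}, and Paunescu \cite{Paunescu} showed that arc-analytic equivalences preserve singular loci. Another sufficient condition for the blow-analytic equivalence of plane germs is $C^1$ equivalence \cite{KP2}. The relation called arc-analytic equivalence in \cite{Campesato} is finer than ours, since there $h$ is semialgebraic and satisfies a Jacobian bound.

\subsection{Open questions.}
We do not classify three variable germs up to Kuo's equivalence itself. For that relation the conditions of Theorem \ref{three} are necessary but not sufficient. For $n\ge4$ we do not treat non-isolated singularities, and we do not decide whether arc equivalent isolated singularities must have diffeomorphic links.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}

Smooth means $C^\infty$. We put $\rho=|x|^2$, $S=\{\rho=\varepsilon\}$ and $W=\{0<\rho\le\varepsilon\}$, with $\varepsilon$ small. Pull-backs of $f$ and $g$ are written $F$ and $G$, and other objects attached to $g$ carry a prime. Maps between spaces lying over $\R^n$ need only be defined over a neighbourhood of $0$.

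\subsection{Demi-branches.}
A non-constant analytic arc is \emph{reduced} if it is not of the form $\eta\circ\theta$ with $\eta$, $\theta$ analytic and $\ord\theta>1$. A \emph{demi-branch} is a reduced arc up to increasing analytic reparametrisation, and we identify it with the image of $t>0$. The demi-branches $\gamma(t)$ and $\gamma(-t)$ are the two \emph{halves} of a \emph{branch}. An arc isomorphism and its inverse preserve reduced arcs, hence demi-branches and branches. If $f=g\circ h$, then $h$ also preserves the multiplicity at each point, because the multiplicity is the least order along an arc.

Besides the main theorem of \cite{KP}, we use the following results of that paper.
\begin{enumerate}
\item[(K1)] In any dimension, blow-analytic homeomorphisms are arc isomorphisms.
\item[(K2)] Plane germs that have weakly isomorphic resolutions, minimal or not, are blow-analytically equivalent. (This goes back to \cite{Fukui}.)
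\item[(K3)] For plane germs, being normal crossings is a blow-analytic invariant.
\end{enumerate}
We also use the standard fact that a homeomorphism of surfaces that preserves given normal crossing curves can be replaced by a diffeomorphism acting in the same way on nodes, oriented edges and complementary regions.

\subsection{Resolution outside the origin.}
Suppose that $n=3$, or that $f$ is as in Theorem \ref{four}. In the second case put $M=W$. In the first case let $M\to W$ be obtained by blowing up $\Gamma\setminus\{0\}$ and then, successively, the curves along which the total transform is not normal crossings. Let $\Lambda\subset M$ be the preimage of $S$. For $n=3$ and $\varepsilon$ small, the process is finite, its centres are transversal to the spheres, and $\Lambda$ is the minimal resolution of $f|_S$.

Write $F\inv(0)=Y\cup R$, where $Y$ is the non-singular strict transform and $R$ is the exceptional divisor. For $n=3$ we have $Y=\Sigma\setminus E$, both being the real part of the normalisation of the zero set over $W$, and $Y\cap R=B\setminus E$. Each point of $Y\cup R$ has \emph{adapted coordinates} $(x,y,\rho,\dots)$, in which
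\[
F=\pm x^ay^b,\qquad a>0,\quad b\ge0,
\]
and $Y=\{x=0\}$ if the point lies on $Y$. Fix a reduced parametrisation of each branch of $\Gamma$. We regard its parameter $t$ as a function on $R$.

\begin{lem}\label{radial}
There are a smooth vector field $\xi$ on $M$ and constants $c_1,c_2>0$ such that
\[
\xi F=F,\qquad c_1\rho\le\xi\rho\le c_2\rho,\qquad \xi t=t\ \text{ on }R,
\]
and, if $n\ge4$, $\xi\rho=\rho$ on $Y$. Its flow $\xi^\tau$ identifies $\Lambda\times(-\infty,0]$ with $M$.
\end{lem}

\begin{proof}
Consider a point over $0$ on a resolution of $\rho f$. There $f$ and $\rho$ are units times monomials, both divisible by some coordinate $x_1$. Hence $x_1\partial_1f/f$ and $x_1\partial_1\rho/\rho$ are smooth and positive near this point. We normalise the fields $x_1\partial_1$ and glue them along the compact fibre over $0$. This gives a field on $\{f\neq0\}$ with the first two properties.

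Near $Y\cup R$ use $a\inv x\partial_x+\kappa\rho\,\partial_\rho$ in adapted coordinates. Here $\kappa=1$ if $n\ge4$. If $n=3$, then $\kappa$ is a smooth function between two positive constants that equals $t\rho\inv d\rho/dt$ on $R$. All the conditions are convex, so these fields can be glued. The last claim holds because $\rho$ is proper on $M$.
\end{proof}

\subsection{Analytic approximation.}
Approximation always refers to the Whitney $C^\infty$ topology, in which diffeomorphisms form an open set. A real analytic manifold embeds properly in some $\R^q$, with an analytic neighbourhood retraction. Cartan's Theorem B holds on it, and smooth sections of analytic vector bundles on it can be approximated by analytic ones \cite{Cartan,Grauert,Hirsch}.

\begin{lem}\label{approx}
Let $\Phi:X\to X'$ be a smooth map of analytic manifolds. Let $D\subset X$ be a locally finite union of closed non-singular analytic hypersurfaces with normal crossings, on each of which $\Phi$ is analytic. Then $\Phi$ can be approximated by analytic maps equal to $\Phi$ on $D$.
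\end{lem}

\begin{proof}
Embed $X'$ in $\R^q$. Since $D$ has normal crossings, $\Phi|_D$ is a section of $(\mathcal O_X/\mathcal O_X(-D))^q$. By Theorem B it extends to an analytic map $P:X\to\R^q$. Then $\Phi-P$ is a smooth section of the vector bundle $\mathcal O_X(-D)^q$. Approximate it by an analytic section, add $P$, and retract onto $X'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{two}}\label{plane}

A bijection $\varphi$ as in (3) of Theorem \ref{two} will be called an \emph{isomorphism from $f$ to $g$}.

\subsection{Effect of a blowing-up.}

\begin{lem}\label{lift}
Let $\pi$ be the blowing-up of $0\in\R^2$ and let $E$ be its exceptional curve. An isomorphism $\varphi$ from $f$ to $g$ induces a bijection $p\mapsto p'$ of $E$. For each $p$ it induces an isomorphism from the germ of $f\circ\pi$ at $p$ to the germ of $g\circ\pi$ at $p'$, which agrees with $\varphi$ on strict transforms and sends the halves of $E$ to the halves of $E$.
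\end{lem}

\begin{proof}
The germs $f$ and $g$ have the same multiplicity $m$. Call a branch \emph{general} if the function has order $m$ on it. The general branches are the non-singular ones that are not tangent to the zero set of the initial form, and $\varphi$ preserves them. Say that two distinct branches \emph{cross} if their halves alternate in the cyclic order. This relation is preserved too.

Two distinct general branches are tangent if and only if a third general branch crosses neither of them. Indeed, if they are $y=ax^2+\cdots$ and $y=bx^2+\cdots$, take $y=cx^2$ with $c\ne a,b$. If they are transversal, then any other non-singular branch is transversal to one of them and so crosses it. Hence $\varphi$ preserves the transversality of general branches.

Two distinct demi-branches have the same tangent direction if and only if one of the two intervals between them does not contain halves of two transversal general branches. Therefore $\varphi$ induces a monotone bijection of the circle of directions. It commutes with $v\mapsto-v$ on the directions of general branches. These are all but finitely many, so by monotonicity it commutes with $v\mapsto-v$ everywhere. This defines $p\mapsto p'$.

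Let $\pm v$ be the directions corresponding to $p$. In cyclic order, the demi-branches at $p$ are: one half of $E$; the strict transforms of those of direction $v$, in their original order; the other half of $E$; the strict transforms of those of direction $-v$, in the reverse order. Orders and signs are unchanged by taking strict transforms. The lemma follows.
\end{proof}

\begin{prop}\label{weak}
Let $\varphi$ be an isomorphism from $f$ to $g$ that preserves the cyclic order. Resolve each germ by blowing up $0$ and then the points where the total transform is not normal crossings. Then the two resolutions are weakly isomorphic. The induced homeomorphism of $(\R^2,0)$ can be taken to preserve the orientation and to act as $\varphi$ on the demi-branches of $f\inv(0)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lift} repeatedly, blowing up a pair of corresponding points whenever at least one of the two total transforms is not normal crossings there. The process stops and gives resolutions of both germs. Each demi-branch has a \emph{centre} on the exceptional set, and $\varphi$ induces a bijection of centres. Corresponding centres have the same multiplicity and lie on the same number of branches of the zero set. So the nodes of the total transforms correspond, and so do the multiplicities of their components.

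If there is no node, both resolutions are M\"obius bands and we are done. Otherwise the demi-branches centred at nodes form finitely many intervals. Between two consecutive intervals the centre runs along one side of an edge of the exceptional set. The centres tell which two sides belong to the same edge, and whether they are run in the same direction. Thus $\varphi$ preserves this finite pattern, together with the signs and the positions of the demi-branches of the zero set.

The resolution space is obtained from a half-open annulus by gluing boundary segments according to this pattern. The halves of the strict transform are disjoint rays in the annulus. An orientation preserving homeomorphism of the annuli that respects the gluing and the rays gives the weak isomorphism.

The same argument applies at any pair of corresponding infinitely near points. By (K2) and (K3), one total transform is normal crossings there if and only if the other is. So the resolutions we used are those of the statement.
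\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
(1)$\Rightarrow$(2) is (K1). Distinct demi-branches are disjoint germs of simple curves, so a homeomorphism preserves or reverses their cyclic order. This gives (2)$\Rightarrow$(3). After composing $g$ with a reflection if necessary, Proposition \ref{weak} and (K2) give (3)$\Rightarrow$(1). The rest is proved in \cite{KP}.
\end{proof}

\subsection{Transversal types along a singular curve.}
An arc isomorphism of $\R^3$ need not send a plane to a non-singular surface. To compare transversal singularities we therefore use families of arcs. We need a theorem of Saint Raymond \cite{SR}: \emph{a separately analytic function on an open subset of $\R^2$ is analytic outside a closed set whose projections on both axes are polar}. In particular these projections contain no interval.

\begin{prop}\label{transversal}
Let $f=g\circ h$, where $h$ is an orientation preserving arc isomorphism of $(\R^3,0)$. Then $h(\Gamma)=\Gamma'$. Let $v$ and $v'$ be vertices on corresponding demi-branches of $\Gamma$ and $\Gamma'$. Then some orientation preserving homeomorphism $(S,v)\to(S,v')$ lifts to a weak isomorphism of the minimal resolutions, and acts on the half-edges at $v$ as $h$ acts on the half-sheets of $Z$ along the demi-branch through $v$.
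\end{prop}

\begin{proof}
Suppose that $f$ is a unit times $x^k$ near $p\in Z\setminus\{0\}$. Near $h(p)$ the set $Z'$ is a topological surface, and $g$ has multiplicity $k$ at each of its points. So some irreducible factor of $g$ at $h(p)$ has exponent $k$. Since the multiplicity of $g$ is $k$, this factor is regular and is the only one. By symmetry $h(\Gamma)=\Gamma'$.

Near corresponding segments of the two demi-branches choose oriented analytic coordinates $(x,y,z)$, with $z=\rho$, in which the segments lie on the $z$-axis. On the axis $h$ is increasing. Let $\cU$ be a maximal family of non-empty open subsets of the first segment that is closed under finite intersections. In the target we use $h(\cU)$. Maximality gives:
\begin{itemize}
\item[($*$)] if the union of finitely many open sets is dense in a member of $\cU$, then one of them belongs to $\cU$.
\end{itemize}
In particular, the germs along $\cU$ of analytic functions of $z$ form an ordered field $\mathbb K$.

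A \emph{fin} is an analytic map $\gamma(t,z)=(x(t,z),y(t,z),z)$, defined near $\{0\}\times J$ for some $J\in\cU$, such that the $\gamma(\cdot,z)$ are reduced arcs centred on the axis, and the order of $f$ along them is independent of $z$. Two fins are identified if they give the same demi-branches over a member of $\cU$. By ($*$), fins are cyclically ordered and $f$ has a definite sign on each of them.

If $\gamma$ is a fin, then $h\circ\gamma$ is separately analytic. Hence it is analytic at $(0,z)$ for $z$ in a dense open subset of $J$. After removing a nowhere dense set we may take its third component $w$ as a parameter in place of $z$. We may also write it locally as $\delta(\theta(t,w),w)$, with $\delta$ a family of reduced arcs. The same argument for $h\inv\circ\delta$ shows that $\ord_t\theta=1$, since $\gamma$ is reduced. Thus $h$ induces a bijection of fins. It commutes with $t\mapsto-t$ and preserves orders and signs. Near a generic point of the axis, three distinct fins are, for $t\ge0$, embedded half-planes that meet only along the axis. Their cyclic order around the oriented axis is a topological notion, so it is preserved as well.

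We now read the proofs of Lemma \ref{lift} and Proposition \ref{weak} with fins in place of demi-branches. Coefficients, directions and infinitely near points are then defined over $\mathbb K$, that is, they depend analytically on $z$ in a member of $\cU$. Each datum in these proofs is a sign, a cyclic order, a multiplicity, or a number of real tangents. It has finitely many possible values, because both families of plane germs have simultaneous resolutions, and it is locally constant on a dense open set. By ($*$) it is constant on a member of $\cU$. The proofs use only the axioms of an ordered field until the finite patterns have been matched. Hence, for all $z$ in a member of $\cU$, the pattern of $f$ on the level $z$ matches that of $g$ on the level $h(z)$. The fins of infinite order are the half-sheets of the zero sets.

We fix one such $z$, construct the weak isomorphism there, and transport it to $S$ by Lemma \ref{radial}.
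\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Demi-branches on a surface model}\label{surfaces}

On the zero set there is no order function, so Lemma \ref{lift} has no analogue there. We show that the ordering of demi-branches still determines the surface model.

A \emph{marked surface} $(\Sigma,E,B)$ is a germ of a non-singular surface along a compact curve $E$, together with a finite union $B$ of curve germs meeting $E$. We require $D=E\cup B$ to have normal crossings and non-singular components. Two marked surfaces are \emph{equivalent} if they become homeomorphic after blowings-up at points of the compact curves. This relation is transitive. Indeed, homeomorphisms can be taken smooth, and any two sequences of point blowings-up are dominated by a third.

The \emph{sectors} are the components of $\Sigma\setminus D$. Let $\cD$ be the set of demi-branches centred on $E$ and not contained in $D$, and let $c:\cD\to E$ be the centre. Blowings-up do not change $\cD$. The demi-branches in an oriented sector are linearly or cyclically ordered. The set $c\inv(p)$ consists of two intervals if $p$ is a non-singular point of $D$, and of four if $p$ is a node. We call these intervals the \emph{wings} of $p$.
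\begin{enumerate}
\item[(W1)] At a non-singular point, any two elements of a wing lie between the halves of a branch contained in that wing. Some branch has one half in each wing.
\item[(W2)] At a node, choose two distinct wings and one of the two curves. Then there are branches with one half in each of these wings, both halves being arbitrarily close, in the ordering, to the chosen curve.
\end{enumerate}
For (W1), with $D=\{y=0\}$, take $y=x^{2j}$ and $x=0$. For (W2) take $(\pm t^a,\pm t^b)$, with $a,b$ coprime of suitable parities and $b/a$ large or small.

\begin{prop}\label{surface}
Let $\varphi:\cD\to\cD'$ be a bijection between the demi-branches of two analytic marked surfaces. Suppose that it sends branches to branches, maps sectors monotonically onto sectors, and respects the adjacency of ends of sectors along the halves of $B$ and $B'$. Then the marked surfaces are equivalent, by a homeomorphism that acts as $\varphi$ on oriented sectors.
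\end{prop}

\begin{proof}
We are free to add a branch to $B$ and its image to $B'$, and to blow up so as to restore normal crossings. The homeomorphism we obtain will match the added branches, because it matches oriented sectors. We add three transversal curves on each component of $E\setminus\operatorname{Sing}D$. Now $c$ maps each sector monotonically onto an embedded closed arc of $E$, and the intersection of any two of these arcs is connected or empty.

\smallskip
\emph{Step 1: the map $\pi$.} We claim that $\bar c=c\circ\varphi\inv$ is constant on the demi-branches centred at any $q\in E'$. This map is monotone on each sector and takes equal values on the halves of a branch. If $q$ is not a node, the claim follows from (W1).

Let $q$ be a node and suppose that $\bar c$ is not constant on a wing $\omega$. Choose a non-singular point $p$ of $D$ in the interior of the interval $\bar c(\omega)$. Let $\tilde\omega$ be another wing of $q$. By (W2), the interval $\bar c(\tilde\omega)$ contains points of $\bar c(\omega)$ on both sides of $p$. The arcs of two sectors have connected intersection, so $p$ is interior to $\bar c(\tilde\omega)$. Thus each of the four wings of $q$ contains the image of a whole wing of $p$. This is impossible, because $p$ has only two wings. So $\bar c$ is constant on each wing, and by (W2) the four constants agree.

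We obtain a surjection $\pi:E'\to E$ with $\pi\circ c'=\bar c$. Along a side of a closed edge of $E'$ it is monotone and its image is an interval. Hence $\pi$ is continuous.

The same construction for $\varphi\inv$ gives a composition of blowings-up $\beta:\Sigma''\to\Sigma$ and a continuous surjection $\pi':E''\to E'$ with $\pi\circ\pi'=\beta$. Therefore $\pi\inv(p)=\pi'(\beta\inv(p))$. This set is connected, and it is a single point for all but finitely many $p$. At each of the exceptional $p$ that is not a node we add a transversal curve to $B$. This changes $E'$ only in the fibre over $p$. So we may assume that all non-trivial fibres lie over nodes. Over the other points $\varphi$ maps wings bijectively onto wings.

\smallskip
\emph{Step 2: the fibres.} Let $T=\pi\inv(p)$ be a non-trivial fibre, and let $D_1,D_2$ be the curves through $p$. Order each wing of $p$ from $D_1$ to $D_2$. Its image under $\varphi$ is an interval made of wings of points of $T$. We call this image a \emph{strand}. By the continuity of $\pi$, each of the four strands has a first and a last wing. By (W2) at $p$, the four first wings have a common centre $q_1$, which must be a node. Likewise the four last wings belong to a node $q_2$. Since $T$ is not a point, $q_1\ne q_2$.

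Each wing of $q_i$ lies between a half-curve contained in $T$ and one that is not. So one curve through $q_i$ lies locally in $T$, while the other, the \emph{outer} curve, meets $T$ locally only at $q_i$. All other points of $T$ are interior to $T$ in $D'$. Hence $T$ is a union of components of $E'$. Moreover:
\begin{enumerate}
\item[(S1)] The sides of the edges of $T$ make up exactly four strands, each running from $q_1$ to $q_2$.
\item[(S2)] The halves of the outer curve at $q_i$ group the strands into two pairs. The pairings at $q_1$ and $q_2$ are different.
\end{enumerate}
To see (S2), note that the pairing at $q_i$ is the one given at $p$ by the halves of $D_i$. For $D_i\subset B$ this is our hypothesis on $\varphi$. For $D_i\subset E$ it holds because the nearby fibres of $\pi$ are trivial.

The dual graph of $D'$ is obtained from that of $D$ by inserting the connected graphs of the fibres $T$ into edges. So the first Betti numbers of these graphs satisfy
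\[
b_1(D')=b_1(D)+\sum_T b_1(T).
\]
The numbers $b_1(D)$ and $b_1(D')$ are not changed by blowings-up or added branches. By symmetry $b_1(D)\ge b_1(D')$. Hence the graph of each $T$ is a tree.

\smallskip
\emph{Step 3: reduction of a fibre.} Call a component of $T$ \emph{odd} if it is one-sided, and \emph{even} otherwise. Its \emph{valence} is the number of nodes of $D'$ on it. We allow two moves: blowing up a node on $T$, and contracting, topologically, an odd component of $T$ of valence at most two. They preserve the equivalence class of $\Sigma'$, the tree property, (S1) and (S2). Use them to minimise the number of components of $T$.

Every component $P$ of valence at most two is now even. Let $Q\subset T$ be a neighbour of $P$. Blowing up $P\cap Q$ makes $P$ odd, and we can then contract $P$. This restores the graph and changes the parity of $Q$. By minimality, no two components of $T$ of valence at most two are adjacent.

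An even component of valence one will be called a \emph{leaf}. Since a leaf is two-sided, the two sides of an edge that arrives at a leaf are joined to each other around it.

Suppose that some component of valence at least three lies off the path from $q_1$ to $q_2$, and take one that is farthest from this path. All its neighbours but one are leaves, so two leaves are consecutive on it. The sides of the edge between them close up, contrary to (S1).

Suppose next that the path contains a component of valence at least three, and let $Q$ be the first one. The four strands from $q_1$ arrive at the node where the path enters $Q$. All other nodes of $Q$, except the exit node, carry leaves. So one of the two edges of $Q$ starting at the entry node ends at a leaf. This joins two of the strands from $q_1$, again contrary to (S1).

Thus $T$ is either a point or a single even circle. In the latter case each of the two sides of the circle gives the same pair of strands at $q_1$ and at $q_2$, contrary to (S2). So $T$ is a point.

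After all fibres have been reduced, $\varphi$ gives a monotone bijection of wings that respects centres and adjacency along $B$. A marked surface is recovered from these data by gluing annuli, as in the proof of Proposition \ref{weak}. This gives the required homeomorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arc models}\label{models}

In this section and the next, $U$ and its \emph{level function} $s$ are given by one of
\[
U=\{f\ne0\}\cap W,\quad s=|f|;\qquad\qquad U=(Z\setminus\Gamma)\cap W,\quad s=\rho .
\]
We write $\dim U=d+1$. An \emph{arc of $U$} is an analytic arc at $0$ that lies in $U$ for $t\ne0$. Its \emph{type} consists of the order of $s$ along it and the unordered pair of components of $U$ containing its halves.

\begin{defn}
An \emph{arc model} of $U$ is an analytic manifold $N=U\sqcup I$, where $I$ is a closed non-singular hypersurface, with the following properties. The inclusion of $U$ extends to an analytic map $N\to\R^n$ sending $I$ to $0$. The pull-back of $f$, respectively of $\rho$, is normal crossings. Every arc of $U$ lifts to an analytic arc of $N$.

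The components of $I$ are called \emph{islands}. The \emph{type} of an island is that of an arc transversal to it. Given an orientation of $U$, an island is \emph{twisted} if the orientation does not extend across it.
\end{defn}

The map $N\to\R^n$ need not be proper.

\subsection{Construction.}\label{construction}
Start with a resolution $X_0$ of $\rho f$ in the first case, and with the strict transform $X_0$ of $Z$ in the second. Then $D_0=X_0\setminus U$ is a finite union of non-singular hypersurfaces with normal crossings. Given $X_j$ and $D_j$, blow up in turn the intersection of each pair of these hypersurfaces, taking strict transforms at each step. Call the result $X_{j+1}$, and let $D_{j+1}$ be the total transform of $D_j$.

Let $N_j\subset X_j$ be the open set formed by $U$ and the non-singular points of $D_j$ over $0$. It is also an open subset of $N_{j+1}$. So $N=\bigcup N_j$ is a Hausdorff, second countable analytic manifold.

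An arc of $U$ lifts to every $X_j$. Consider the sum of its orders of contact with the hypersurfaces of $D_j$. If we blow up an intersection through its centre, where the two orders are $a$ and $b$, this sum drops by $\min(a,b)$. Hence the centre lies in $N_j$ for large $j$, and $N$ is an arc model.

\subsection{Cutting.}
Let $H$ be a closed non-singular analytic hypersurface of $I$. Blow up $N$ along $H$ and apply the above construction to the total transform of $I$. We say that the resulting arc model is obtained by \emph{cutting along $H$}. Its islands are the components of $I\setminus H$ and the components of countably many bundles over $H$ with fibre $\R$ or $\R\setminus\{0\}$.

\begin{prop}\label{cells}
Fix an orientation of $U$. There is an arc model of $U$ in which every island is isomorphic to $\R^d$, and every type of arc of $U$ is the type of infinitely many twisted and infinitely many untwisted islands.
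\end{prop}

\begin{proof}
Suppose that every island is diffeomorphic to the total space of a vector bundle over a manifold of dimension at most $j$. This holds for $j=d$. We show how to lower $j$ when $j>0$.

For each island whose base has dimension $j$, choose a locally finite handle decomposition of the base, coming from a smooth triangulation. For $i=0,\dots,j-1$ in turn, and on all these islands at once, cut along the preimage of the frontier of the $i$-handles. This preimage is a closed smooth hypersurface in the part of the island that remains after removing the closed handles of lower index. It is the regular zero set of a smooth function there. By approximating that function, and changing the identification by a diffeomorphism, we may assume that it is analytic.

The old island falls into bundles over open handles, which are diffeomorphic to $\R^d$. Each new island is a line bundle over a component of a cutting hypersurface or of a double cover of it. It is therefore a vector bundle over a manifold of dimension $j-1$. By descending induction all islands become diffeomorphic, hence analytically isomorphic, to $\R^d$.

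Choose coordinates $(x_1,\dots,x_d,t)$ near each island, the island being $\{t=0\}$. Cut along the hyperplanes $x_1\in\Z$. All islands are again isomorphic to $\R^d$. An arc that met an old island with contact order $a$ has the same type as one of the arcs $\tau\mapsto(\tau,0,\dots,0,\pm\tau^a)$. The lift of this arc meets a new island, on which $x_1$ vanishes. It meets it transversally, because $x_1$ has order one along the arc. So every type of arc is now the type of an island.

Cut in the same way once more. Each island gives infinitely many slabs of the same type and twist. It also gives infinitely many islands with charts $x_1=i+tx_1'$, $i\in\Z$. These have the same type and the opposite twist, since the Jacobian of the substitution is $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matching the islands}\label{matching}

\begin{prop}\label{match}
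Let $f,g$ be as in Theorem \ref{three} or \ref{four}, and suppose that $d\ge2$. Let $\Phi:U\to U'$ be a level preserving diffeomorphism induced by a homeomorphism of $(\R^n,0)$. Assume that it carries $\cA(f)$ onto $\cA(g)$ if $U=\{f\ne0\}$, and $\cA_0(f)$ onto $\cA_0(g)$ if $U=Z\setminus\{0\}$.

Then there are arc models $N,N'$ and a diffeomorphism $\psi$ of $U$, equal to the identity near $S$, such that $\Phi\circ\psi$ extends to a diffeomorphism $N\to N'$ that is analytic on each island. If $U=\{f\ne0\}$, then $\psi$ preserves $f$ and is the identity near $Z\setminus\{0\}$.
\end{prop}

\begin{proof}
Orient $U$ and $U'$ compatibly with $\Phi$, and take the models of Proposition \ref{cells}. Each has countably many islands. So there is a bijection of islands that preserves the twist and the pair of adjacent components. If $U=\{f\ne0\}$, we choose it to preserve the order too.

Choose disjoint analytic charts $e_i(x,t)$ of $N$ near the islands, defined near $\R^d\times\{0\}$, with $s\circ e_i=|t|^{k_i}$. Choose $e_i'$ similarly. Replacing $t$ by $-t$ and $x_1$ by $-x_1$ if needed, we arrange that $e_i$ and $\Phi\inv e_i'$ send each of the sides $\pm t>0$ into the same component, with the same orientation. Both sides can be arranged at once because the twists agree.

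Let $\tilde I$ be the disjoint union of copies of $\R^d$, one for each side of each island. For $x\in\tilde I$ and small $s>0$ put
\[
a(x,s)=e_i(x,\pm s^{1/k_i}),\qquad b(x,s)=\Phi\inv e'_i(x,\pm s^{1/k'_i}).
\]
For compact $K\subset\tilde I$ and small $\delta$, these are level preserving embeddings of $K\times(0,\delta]$ into $U$. They tend to $0$ uniformly as $s\to0$. Let $K_j$ be the union of the closed balls of radius $j$ in the first $j$ components of $\tilde I$, with $K_j=\emptyset$ for $j\le0$.

Put $P=U\cap S$. By Lemma \ref{radial} we may use coordinates $(p,s)$ on $U$, where $p\in P$ labels the trajectory of $\xi$. Call a set $T\subset U$ \emph{$r$-small} if $T\cup\{0\}$ is a compact subset of $\{\rho<r\}$. The union of the backward trajectories of an $r$-small set is $r$-small. If $Q\subset P$ is compact, then $Q\times(0,\delta]$ is $r$-small for small $\delta$.

\smallskip
\emph{Claim.} Let $a,b$ have the properties above, and suppose that $a=b$ on $K_j$ for small $s$. Let $r>0$ and let $\delta>0$ be sufficiently small. Then there is a level preserving diffeomorphism $\chi$ of $U$, with $r$-small support in $\{s<\delta\}$, that fixes $b(K_{j-1}\times(0,\delta])$ pointwise and satisfies $\chi\circ a=b$ on $K_{j+1}$ for small $s$.

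\smallskip
To prove this, regard $a,b$ as families of embeddings $a_s,b_s:K_{j+1}\to P$, $0<s\le\delta$. Extend their velocities to $s$-dependent vector fields on $P$ with $r$-small supports. The velocities agree on $K_j$. So by a convex combination we may change the second field for $s\ge\delta/2$, making it equal to the first near $s=\delta$, while it still extends the velocity of $b_s|_{K_j}$.

Let $\alpha_s,\beta_s$ be the flows of the two fields, starting from the identity at $s=\delta$. For $s\le\delta/2$ the embeddings $a^*=\alpha_s\inv a_s$ and $b^*=\beta_s\inv b_s$ are independent of $s$, and both equal $a_\delta$ on $K_j$.

There is a compactly supported isotopy of $P$ that takes $a^*$ to $b^*$ and fixes $a^*(K_{j-1})$. Indeed, the first $j$ balls can be shrunk into $K_j$, where the embeddings agree, keeping $K_{j-1}$ fixed. Removing these balls disconnects no component of $P$, because $d\ge2$. The last ball is then handled by the disc theorem \cite[Ch.~8]{Hirsch}: two embeddings of a closed ball with the same orientation, in a connected manifold of the same dimension, are ambient isotopic.

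Parametrise this isotopy as $\theta_s$, equal to the identity for $s\ge2\delta'$ and constant for $s\le\delta'$. For $\delta'$ small its support is $r$-small. Then $\chi_s=\beta_s\theta_s\alpha_s\inv$ is the identity near $s=\delta$ and has the required properties. This proves the claim.

\smallskip
Apply the claim for $j=0,1,2,\dots$, with radii $r_j<\varepsilon$ tending to $0$, each time replacing $a$ by $\chi\circ a$. We obtain diffeomorphisms $\chi_j$ supported in $\{s<\delta_j\}$, where $\delta_j$ decreases to $0$. We choose $\delta_j$ so small that $\chi_{j-1}\cdots\chi_0\,a=b$ on $K_j\times(0,\delta_j]$.

On each set $\{s\ge\delta\}$ only finitely many $\chi_j$ act. So $\psi=\cdots\chi_1\chi_0$ is a level preserving diffeomorphism of $U$. Its support, with $0$ added, is compact and misses $S$. By construction $\psi\circ a=b$ on $K_{j-1}\times(0,\delta_j]$ for all $j$. This means that near $\R^d\times\{0\}$
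\[
\Phi\psi\,e_i(x,t)=e_i'\big(x,\ \sgn(t)\,|t|^{k_i/k_i'}\big).
\]
If $U=\{f\ne0\}$, then $k_i=k_i'$ and we are done. Otherwise precompose $\psi$ with a diffeomorphism of $U$ of the form $e_i(x,t)\mapsto e_i(x,\vartheta_i(x,t))$. Here $\vartheta_i$ is increasing in $t$, equals $\sgn(t)|t|^{k_i'/k_i}$ near $t=0$, and equals $t$ outside a thin closed tubular neighbourhood of $I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing arc equivalence}\label{constructing}

We prove that the conditions of Theorems \ref{three} and \ref{four} are sufficient. If $n=3$, the pairing in (a) allows us to choose the parameters $t'$ so that $t$ and $t'$ have the same sign at corresponding vertices.

Call a diffeomorphism $\Phi:M\to M'$, over punctured neighbourhoods of $0$, \emph{admissible} if
\[
G\circ\Phi=F,\qquad \Phi(Y)=Y',\qquad\Phi(R)=R',\qquad t'\circ\Phi=t\ \text{ on }R,
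\]
and if it acts as $\lambda$ on components and, for $n=3$, on vertices and oriented edges. Such a map descends to a homeomorphism of $(\R^n,0)$.

\subsection{A conical equivalence.}
We may assume that $\lambda$ is given by a diffeomorphism $\Lambda\to\Lambda'$. Then $G\circ\lambda=uF$, with $u$ smooth and positive.

By Moser's method we can make $u$ equal, near the zero set, to any given smooth $v>0$. Indeed, put $w=\log(u/v)$. Near each zero of $F$ the linear equation
\[
\eta_\sigma\big(\log|vF|+\sigma w\big)=-w,\qquad 0\le\sigma\le1,
\]
has a solution $\eta_\sigma$ that is a smooth multiple of $x\partial_x$. Glue these solutions and cut them off. The flow preserves each component of the zero set, and near that set its time one map pulls $uF$ back to $vF$.

Take $v=1$ if $n\ge4$. If $n=3$, take $v=|t'\circ\lambda|/|t|$ on $R\cap\Lambda$. By Lemma \ref{radial}, the formula
\[
\Phi_0(\xi^\tau(p))=(\xi')^{\tau-\log u(p)}(\lambda(p)),\qquad p\in\Lambda,\quad\tau\ll0,
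\]
defines an admissible map. If $n\ge4$, it preserves $\rho$ on $Y$.

\subsection{Arcs in the zero set.}
Let $N_0$ denote an arc model of $Z\setminus\Gamma$, and let $\hat Y=Y\cup N_0$ be glued along $Z\setminus\Gamma$. This manifold is Hausdorff, because $\rho$ separates the islands from the points of $Y$. We first find such models and a diffeomorphism $\alpha$ of $Y$, equal to the identity on $Y\cap R$ and near $\Lambda$, such that $\Phi_0\circ\alpha$ extends to a diffeomorphism $\hat Y\to\hat Y'$.

For $n\ge4$ this is Proposition \ref{match}. For $n=3$, condition (b) gives, after blowings-up, a diffeomorphism $\zeta$ of the surface models. It lifts through the blowings-up of nodes, hence to the arc models of subsection \ref{construction}. The germ $\Phi_0\inv\circ\zeta$ maps each oriented sector to itself. Therefore it maps each of the half-lines forming $Y\cap R$ to itself. These half-lines are closed in $\hat Y$ and miss the islands. So we can change the germ in a thin neighbourhood of them, away from the islands, to make it fix them pointwise. Since $Y$ is a union of half-open cylinders, the Schoenflies theorem extends the resulting germ to the required $\alpha$.

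The map $\Phi_0\circ\alpha$ is analytic on $Y\cap R$, where it is given by $t'=t$. After a small perturbation it is analytic on the islands too. By Lemma \ref{approx} it is close to an analytic isomorphism $\hat Y\to\hat Y'$ with the same values on these hypersurfaces. We interpolate between the two maps in a compact shell. Thus we may assume that $\Phi_0\circ\alpha$ is itself analytic on $\hat Y$ over a neighbourhood of $0$.

Next we extend $\alpha$ to $M$. For $0<\sigma\le1$ let $\alpha_\sigma=\xi^{\log\sigma}\circ\alpha\circ\xi^{-\log\sigma}$, extended by the identity, and let $\alpha_0$ be the identity. The support of $\alpha_\sigma$ leaves every compact set as $\sigma\to0$. So this is a smooth isotopy of $Y$. Its velocity $\eta_\sigma$ vanishes on $Y\cap R$ and near $\Lambda$.

In adapted coordinates extend $\eta_\sigma$ independently of $x$, and subtract the smooth field $(\eta_\sigma F/F)\,a\inv x\partial_x$. Away from $Y$ take the zero field. Gluing gives an extension of $\eta_\sigma$ to $M$ that kills $F$, kills $\rho$ on $R$, and vanishes near $\Lambda$. Its flow is complete: a trajectory stays in a compact level of $F$, or in a compact fibre of $R$, or follows $\alpha_\sigma$.

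Composing $\Phi_0$ with the time one map, we get an admissible $\Phi_1$ whose restriction to $Y$ extends to an analytic isomorphism $\hat Y\to\hat Y'$.

\subsection{Arcs outside the zero set.}
Apply Proposition \ref{match} to $\Phi_1$ and $U=\{f\ne0\}$. Glue $M$ and $N$ along $U$ to form an analytic manifold $\hat M$. We get an admissible $\Phi_2$ that agrees with $\Phi_1$ on $Y\cup R$ and extends to a diffeomorphism $\hat M\to\hat M'$, analytic on $Y\cup I$. The zero set of $F$ in $\hat M$ is the normal crossing divisor $D=Y\cup R\cup I$.

Each component of $R$ is analytically the product of a circle and an interval. On it $\Phi_2$ has the form $(\theta,t)\mapsto(\beta(\theta,t),t)$, and it is analytic on the double curves. Apply Lemma \ref{approx} to each $\beta$, keeping its values on the double curves. Extend these small changes smoothly to $\hat M$, without changing the map on $Y\cup I$. Then apply Lemma \ref{approx} to $D$.

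We obtain an analytic isomorphism $\Psi_0:\hat M\to\hat M'$, as close to $\Phi_2$ as we wish. It maps $D$ onto $D'$, equals $\Phi_2$ on $Y\cup I$, and satisfies $t'\circ\Psi_0=t$ on $R$. Hence $G\circ\Psi_0=uF$, where now $u$ is analytic and close to $1$.

To remove $u$ we use an analytic vector field $\eta$ on $\hat M$ such that
\[
\eta F=F,\qquad \eta=0\ \text{ on }Y\cup I,\qquad\eta\rho=0\ \text{ on }R .
\]
Such fields exist locally. On $Y\cup R$ take $a\inv x\partial_x$, on an island where $F=\pm t^k$ take $k\inv t\partial_t$, and elsewhere use $dF\ne0$. Differences of local solutions form a coherent sheaf, so Theorem B gives a global solution. We fix it before choosing $\Psi_0$.

If $u$ is close enough to $1$, then $\Psi_1(p)=\eta^{\log u(p)}(p)$ is an analytic automorphism of $\hat M$ with $F\circ\Psi_1=uF$. Hence $\Psi=\Psi_0\circ\Psi_1\inv$ is an admissible analytic isomorphism $\hat M\to\hat M'$ equal to $\Phi_1$ on $Y$.

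\subsection{Conclusion.}
The map $\Psi$ descends to a homeomorphism $h$ of punctured neighbourhoods of $0$ with $f=g\circ h$. Being close to $\Phi_2$ on a small sphere, it maps the inside of that sphere onto the inside of its image. So it extends to a homeomorphism fixing $0$.

Let $\gamma$ be a non-constant analytic arc. There are three cases.
\begin{itemize}
\item If $\gamma(0)\ne0$, or if $\gamma$ is not contained in $Z$, then $\gamma$ lifts to $\hat M$.
\item If $\gamma(0)=0$ and $\gamma$ lies in $Z$ but not in $\Gamma$, then $\gamma$ lifts to $\hat Y$.
\item If $\gamma(0)=0$ and $\gamma$ lies in $\Gamma$, then $\gamma$ factors through the parametrisation of a branch, on which $h$ is given by $t'=t$.
\end{itemize}
In each case $h\circ\gamma$ is analytic. The same holds for $h\inv$. So $h$ is an arc isomorphism. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{End of the proofs}

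\begin{proof}[Proof of Theorems \ref{three} and \ref{four}]
Sufficiency was shown in section \ref{constructing}. By definition, an arc equivalence preserves $\cA$ and $\cA_0$. This completes the proof of Theorem \ref{four}.

Let $n=3$ and $f=g\circ h$. After composing $g$ with a reflection we may assume that $h$ preserves the orientation. By Proposition \ref{transversal}, $h(\Gamma)=\Gamma'$. So $h$ induces bijections of the vertices, the oriented edges and the faces of the graphs $Z\cap S$ and $Z'\cap S$. They preserve all incidences, including the face to the left of an oriented edge. They also preserve the signs of faces, the multiplicities of edges and the pairing of vertices.

Define $\lambda$ near the vertices by Proposition \ref{transversal}. Extend it along the edges to an orientation preserving homeomorphism of regular neighbourhoods of the graphs. What remains of each face is a sphere with holes, and the boundary circles of corresponding faces are already matched. So $\lambda$ extends to $S$ and induces the same bijections as $h$. It satisfies (a) and (c).

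The elements of $\cD$ for the surface model are the demi-branches at $0$ contained in $Z\setminus\Gamma$. The map $h$ sends them bijectively to those of $g$. It preserves branches and is monotone on each sector. Two ends of sectors are adjacent along $B$ exactly when the corresponding half-edges are joined in $\Lambda$. By (a) this adjacency is preserved. Proposition \ref{surface} now gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
A germ that is positive outside $0$ has no critical points there. Its link is empty and $\{f\ne0\}$ is connected. So (1) follows from Theorems \ref{three} and \ref{four}, with $\lambda$ the identity.

For (2) consider
\[
f_r=x^4+y^4(y^4+z^r)(y^2+z^2)\big((y-z)^2+z^4\big),\qquad r=60,\ 62 .
\]
Both zero sets are the $z$-axis, so the surface models are empty. At each of the two vertices, one blowing-up resolves $f_r|_S$ and gives a single curve of multiplicity $4$.

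All orders of $f_r$ are even. The term $z^r$ does not affect orders below $60$. On the arcs $(0,t^l+t^{l+a},t^l)$, $0\le a\le l$, the order is $12l+2a$, and these values include all even numbers from $60$ on. Hence $A(f_{60})=A(f_{62})$. By Theorem \ref{three} the two germs are arc equivalent. They remain so when regarded as germs on $\R^n$.

Suppose that $f_{62}=f_{60}\circ h$, with $h$ a subanalytic arc isomorphism of $(\R^n,0)$. Put
\[
\gamma(t)=(0,0,t,0,\dots,0),\qquad\gamma_j(t)=(0,t^j,t,0,\dots,0).
\]
The arc $h\circ\gamma$ lies in $\{x=y=0\}$. At the points of this set with $z\ne0$ all orders of $f_r$ are divisible by $4$, while at those with $z=0$ they are not. So $z$ has a finite order $l$ along $h\circ\gamma$.

By the \L ojasiewicz inequality $h$ is H\"older. Hence the order of $h\circ\gamma_j-h\circ\gamma$ tends to infinity with $j$. For large $j$ the order of $f_{60}$ along $h\circ\gamma_j$ is therefore
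\[
\min(4\ord x,\ 4\ord y+64l),
\]
which is divisible by $4$. But the order of $f_{62}$ along $\gamma_j$ is $4j+66$, a contradiction. Finally, blow-analytic homeomorphisms are subanalytic, and they are arc isomorphisms by (K1).
\end{proof}

\end{document}
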